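\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kbar}{{\bar k}}
\newcommand{\Wext}{W^{\mathrm{ext}}}
\newcommand{\Tgen}{T_{\mathrm{gen}}}
\newcommand{\Kgen}{K_{\mathrm{gen}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rA}{\mathbf{A}}
\newcommand{\rB}{\mathbf{B}}
\newcommand{\rC}{\mathbf{C}}
\newcommand{\rD}{\mathbf{D}}
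\newcommand{\rE}{\mathbf{E}}
\newcommand{\rF}{\mathbf{F}}
\newcommand{\rG}{\mathbf{G}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Symp}{\mathbf{Sp}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Stably Cayley groups]{Stably Cayley groups: short proofs of the
criterion and of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Cayley map is an equivariant birational isomorphism from a linear
algebraic group to its Lie algebra. A group is stably Cayley if its product
with some split torus has such a map. In characteristic zero, Borovoi,
Kunyavski\u\i, Lemire and Reichstein characterized the stably Cayley
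reductive groups by their character lattices and listed the simple ones.
Borovoi and Kunyavski\u\i\ then listed the semisimple ones.

We give short, self-contained proofs of all these results. The
classification is derived from three elementary lemmas on lattices. It
uses no earlier classification of Cayley groups, of generic tori, or of
tori of small dimension.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a field of characteristic $0$ with algebraic closure
$\kbar$, and reductive groups are connected. A reductive $k$-group $G$ acts
by conjugation on itself and on its Lie algebra $\fg$. Following Lemire,
Popov and Reichstein \cite{LPR}, one says that $G$ is \emph{Cayley} if there
is a $G$-equivariant birational isomorphism $G\dashrightarrow\fg$ over $k$,
and \emph{stably Cayley} if some product $G\times\Gm^r$ is Cayley.

The second property is governed by a lattice. A lattice $L$ with an action
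of a finite group is \emph{quasi-permutation} if there is an equivariant
exact sequence
\begin{equation}\label{e.qp}
0\to L\to E\to E'\to 0
\end{equation}
in which $E$ and $E'$ are \emph{permutation} lattices, that is, have bases
permuted by the group.

\begin{example}
For a torus, being stably Cayley means being stably rational. This holds
exactly when the Galois module of characters is quasi-permutation
\cite[\S4.7]{Vos}.
\end{example}

\begin{example}
For a reductive group over $\kbar$ the same test applies to the characters
of a maximal torus, with the Weyl group in place of the Galois group
\cite[Theorem 1.27]{LPR}.
\end{example}

In general both groups intervene. Choose a maximal $k$-torus $T\subset G$.
Let $L$ be the character group of $T_\kbar$ and $W$ the Weyl group of
$(G_\kbar,T_\kbar)$. The \emph{extended Weyl group} $\Wext\subset\Aut(L)$ is
generated by $W$ and the image of $\Gal(\kbar/k)$. (One gets the same group
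from the $*$-action, which differs from the usual Galois action by elements
of $W$.) The $\Wext$-lattice $L$ is the \emph{character lattice} of $G$. The
\emph{generic torus} $\Tgen$ is the generic fibre of the family of tori
$gTg^{-1}$ over $G/N_G(T)$. Its field of definition is $\Kgen=k(G/N_G(T))$.

Our purpose is to simplify the proofs of the main results of Borovoi,
Kunyavski\u\i, Lemire and Reichstein \cite{BKLR}. The first is a criterion.

\begin{theorem}[{\cite[Theorem 1.3]{BKLR}}]\label{t.crit}
For a reductive $k$-group $G$, each of the following conditions implies the
others:
\begin{enumerate}[\upshape(a)]
\item $G$ is stably Cayley;
\item all maximal $K$-tori of $G_K$ are stably $K$-rational, for all fields
$K\supset k$;
\item $\Tgen$ is stably rational over $\Kgen$;
\item $L$ is a quasi-permutation $\Wext$-lattice.
\end{enumerate}
\end{theorem}

The second is the list of stably Cayley simple groups. Our argument gives at
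no extra cost the later extension of that list to semisimple groups, due to
Borovoi and Kunyavski\u\i. We write $R_{l/k}$ for Weil restriction.

\begin{theorem}[{\cite[Theorem 0.3]{BK}}]\label{t.class}
A semisimple $k$-group is stably Cayley if and only if it is isomorphic to a
product $\prod_i R_{l_i/k}G_i$, where $l_i/k$ is a finite extension and
$G_i$ is either an $l_i$-form of one of
\begin{equation}\label{e.list}
\SL_3,\quad \rG_2,\quad \Symp_{2n}\ (n\ge1),\quad \SO_n\ (n\ge4),\quad
\PGL_n\ (n=2\text{ or }n\ge3\text{ odd}),
\end{equation}
or an inner $l_i$-form of $\PGL_n$ with $n\ge4$ even.
\end{theorem}

\begin{corollary}[{\cite[Theorems 1.4 and 1.5]{BKLR}}]\label{c.simple}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item The absolutely simple stably Cayley $k$-groups are the forms of the
groups \eqref{e.list} other than $\SO_4$, together with the inner forms of
$\PGL_n$ for even $n\ge4$.
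\item The simple stably Cayley $k$-groups are the groups $R_{l/k}G_1$, where
$l/k$ is finite and $G_1$ is an $l$-group as in {\rm(a)} or an outer
$l$-form of $\SO_4$.
\end{enumerate}
\end{corollary}

In \cite{BKLR} the criterion is reached through automorphism group schemes,
twisting of the split form, and the theory of $(G,S)$-fibrations. We work
directly with the given torus $T$. The sequence \eqref{e.qp}, read once
multiplicatively and once additively, puts the function fields of $T$ and of
its Lie algebra inside one field, and Speiser's lemma compares them.

The greater saving is in the classification. The proof in \cite{BKLR} starts
from the classifications in \cite{CK} and \cite{LPR}, and so depends on
Le Bruyn's theorem on norm one tori \cite{LB} and on Kunyavski\u\i's work on
three-dimensional tori \cite{Ku}. It continues with a type-by-type study of
the central quotients of powers of a simple group. The proof in \cite{BK}
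builds on all of this. Here none of these results is assumed. We test the
character lattice on subsystems whose components have type $\rA_{p-1}$, with
$p$ prime. One counting lemma (Lemma \ref{l.count}) deals with every odd
prime, and two short lemmas deal with $p=2$. Simple groups and central
quotients of products are then handled by a single argument.

Sections \ref{s.prelim} and \ref{s.generic} contain preliminaries, and
Section \ref{s.crit} the proof of Theorem \ref{t.crit}. The three lemmas are
proved in Section \ref{s.obs} and applied to root systems in Section
\ref{s.sub}. Section \ref{s.closed} gives the classification over $\kbar$,
and Section \ref{s.descent} descends it to $k$.

\begin{remark}
We take for granted the structure theory of reductive groups, the tables of
root systems \cite{Bou}, Shapiro's lemma, Speiser's lemma, and the
Krull--Schmidt theorem for finite-dimensional algebras. All other references
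are given for attribution only.
\end{remark}

\begin{remark}
Several ideas are borrowed. The passage between $G$ and $T$ through
$G/T\times T$ is used in \cite[\S3]{LPR}, and the use of Speiser's lemma goes
back to Endo--Miyata \cite{EM} and Lenstra \cite{Len}. Lemma \ref{l.klein} is
a convenient form of Voskresenski\u\i's cohomological obstruction. The
four-groups to which we apply it are modelled on those of \cite[\S5.1]{CK},
\cite[\S12]{BKLR} and \cite[\S2]{BK}. Describing lattices by subspaces of
$\F_p^r$ comes from \cite[\S\S15--16]{BKLR}. The statement of Lemma
\ref{l.cube} is Kunyavski\u\i's \cite{Ku}. Lemma \ref{l.count} is in the
spirit of the cyclotomic invariants of Swan \cite{Swan} and Lenstra
\cite{Len}, though we know no reference for it in this form.
\end{remark}

\section{Preliminaries on lattices}\label{s.prelim}

Let $\Gamma$ be a finite group. A permutation $\Gamma$-lattice $E$ is
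self-dual, and Shapiro's lemma gives $H^1(H,E)=0$ for all subgroups
$H\subset\Gamma$. Consequently every extension of one permutation lattice by
another splits. Moreover, \eqref{e.qp} dualizes to an exact sequence
\begin{equation}\label{e.dual}
0\to E'\to E\to L^*\to0,\qquad\text{with $E^H\to(L^*)^H$ onto for all
$H\subset\Gamma$.}
\end{equation}
Direct sums, restriction, inflation and induction all preserve
quasi-permutation lattices.

\begin{lemma}[{cf.\ \cite[Proposition 4.8]{LPR}}]\label{l.cut}
Let $L$ be a quasi-permutation $\Gamma$-lattice and $U$ an invariant subspace
of $V=L\otimes\Q$. If $\Gamma$ acts trivially on $V/U$, then $L\cap U$ is
quasi-permutation.
\end{lemma}

\begin{proof}
In the notation of \eqref{e.qp}, $E/(L\cap U)$ is an extension of $E'$ by the
trivial lattice $L/(L\cap U)$. Hence it is a permutation lattice.
\end{proof}

We write $Q(\Phi)$ and $P(\Phi)$ for the root and weight lattices of a root
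system $\Phi$, and use the coordinates of \cite{Bou}. In particular
$Q(\rA_{n-1})$ consists of the vectors of $\Z^n$ with sum zero.

\begin{lemma}[{cf.\ \cite{VK}, \cite[Appendix A]{BK}}]\label{l.pos}
The following lattices are quasi-permutation:
\begin{enumerate}[\upshape(a)]
\item $\Z^n$, for the group of signed permutations;
\item $Q(\rA_{n-1})$, for $S_n$;
\item $Q(\rA_{n-1})$, for $S_n\times\{\pm1\}$, provided that $n$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), take the kernel of the map from the free abelian group on the $2n$
vectors $\pm e_i$ onto the free abelian group on the $n$ pairs $\{\pm e_i\}$.
In (b), take the kernel of the sum $\Z^n\to\Z$.

For (c), let $S_n$ permute the rows and $-1$ swap the columns of integral
$n\times2$ matrices. Our lattice consists of the matrices whose row sums and
column sums vanish. The map $\Z^{n\times2}\to\Z^n\oplus\Z^2$ recording these
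sums has image $\{(u,v):\sum u_i=\sum v_j\}$. Extend it to
$\Z^{n\times2}\oplus\Z$ by sending the new generator to the invariant vector
$\bigl((1,\dots,1),(\frac{n-1}2,\frac{n-1}2)\bigr)$. This vector has
$\sum u_i-\sum v_j=1$, so the extended map is onto and has the same kernel.
\end{proof}

\section{Function fields and the generic torus}\label{s.generic}

Let $G$, $T$, $L$ and $W$ be as in the Introduction, and let $\ft$ be the Lie
algebra of $T$. Fix a finite Galois extension $l/k$ splitting $T$. Over $l$
the group $W$ acts faithfully on $T$, on $\ft$, and on $G/T$ (by
$w\cdot gT=gw^{-1}T$). Therefore
\[
\Pi=W\rtimes\Gal(l/k)
\]
acts faithfully on each of the fields $l(T)$, $l(\ft)$ and $l(G/T)$. It acts
on $L$ through its quotient $\Wext$.

\begin{lemma}\label{l.weyl}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item The conjugation maps $G/T\times T\to G$ and $G/T\times\ft\to\fg$ give
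\[
k(G)=l(G/T\times T)^\Pi,\qquad k(\fg)=l(G/T\times\ft)^\Pi .
\]
\item The character group of $\Tgen$ can be identified with $L$ so that the
image of the absolute Galois group of $\Kgen$ is $\Wext$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Over $\kbar$, a general element of $G$ lies in exactly one maximal torus,
a general element of $\fg$ is tangent to exactly one maximal torus, and all
maximal tori are conjugate. So both maps are dominant and their general
fibres are $W$-orbits. In characteristic $0$ it follows that they are
birationally the quotient maps by $W$ over $l$. Now take Galois invariants.

(b) The variety $G/T$ is geometrically irreducible, and $G/T\to G/N_G(T)$
becomes a $W$-torsor over $l$. Thus $l(G/T)/\Kgen$ is Galois with group
$\Pi$. The map $(gT,t)\mapsto(gN_G(T),gtg^{-1})$ identifies the family of
maximal tori with $(G/T\times T)/W$. Hence the coordinate ring of $\Tgen$ is
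$\bigl(l(G/T)[L]\bigr)^\Pi$, as required.
\end{proof}

The next two lemmas are classical; see \cite{EM}, \cite[\S1]{Len} and
\cite[\S4.7]{Vos}.

\begin{lemma}\label{l.speiser}
Let a finite group act on a rational function field $F(x_1,\dots,x_r)$.
Suppose that it preserves $F$, acts faithfully on $F$, and preserves
$F+Fx_1+\dots+Fx_r$. Then $F(x_1,\dots,x_r)=F(z_1,\dots,z_r)$ for some
invariant elements $z_i$.
\end{lemma}

\begin{proof}
Speiser's lemma says that an $F$-vector space with a semilinear action of a
finite subgroup of $\Aut(F)$ is spanned by invariant vectors. So we may
complete $1$ to a basis $1,z_1,\dots,z_r$ of $F+\sum Fx_i$ consisting of
invariants.
\end{proof}

\begin{lemma}\label{l.units}
Let $S$ be a stably rational torus over a field $K$, split by a finite Galois
extension $F/K$. Then its character group $M$ is a quasi-permutation
$\Gal(F/K)$-lattice.
\end{lemma}

\begin{proof}
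Let $U$ be a common dense open subvariety of $S\times\Aff^r$ and $\Aff^n$,
and put $E=F[U]^\times/F^\times$. Both ambient varieties have factorial
coordinate rings over $F$. Taking divisors on $\Aff^n_F$ identifies $E$ with
the permutation lattice on the prime divisors outside $U_F$. Taking divisors
on $(S\times\Aff^r)_F$ maps $E$ onto another permutation lattice, with kernel
$F[S\times\Aff^r]^\times/F^\times=M$.
\end{proof}

\section{Proof of Theorem \ref{t.crit}}\label{s.crit}

(a) $\Rightarrow$ (b). After extending scalars and multiplying by $\Gm^r$, we
need only show that a maximal $k$-torus $T$ of a Cayley group $G$ is
rational. The largest open sets $U\subset G$ and $U'\subset\fg$ between which
a Cayley map is an isomorphism are $G$-invariant. The conjugates of $T$ are
dense in $G$, so $U$ meets $T$. Passing to $T$-fixed points, we get
$U\cap T\simeq U'\cap\ft$. Thus $T$ is rational.

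(b) $\Rightarrow$ (c). Take $K=\Kgen$.

(c) $\Rightarrow$ (d). Apply Lemma \ref{l.units} to the minimal splitting
field of $\Tgen$, and use Lemma \ref{l.weyl}(b).

(d) $\Rightarrow$ (a). View \eqref{e.qp} as a sequence of $\Pi$-lattices.
Group algebras and symmetric algebras give $\Pi$-equivariant inclusions
\begin{align*}
l(T)&=\Frac l[L]\ \subset\ \Frac l[E],\\
l(\ft)&=\Frac\Sym_l(l\otimes L)\ \subset\ \Frac\Sym_l(l\otimes E).
\end{align*}
The two fields on the right are $\Pi$-isomorphic over $l$, since each is the
field of rational functions in a permuted basis of $E$.

Lift a permuted basis of $E'$ to $x_1,\dots,x_r\in E$. These elements
generate each of the two extensions and are algebraically independent in it.
An element of $\Pi$ sends $x_i$ into some coset $x_j+L$. In the first field
this means that the image of $x_i$ lies in $l(T)\,x_j$, and in the second
that it lies in $x_j+l(\ft)$. So Lemma \ref{l.speiser} applies to both
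extensions, and gives a $\Pi$-isomorphism
$l(T\times\Gm^r)\simeq l(\ft\times\Aff^r)$ over $l$, where $\Pi$ fixes the
new coordinates.

Replace $G$ by $G\times\Gm^r$. We now have a $W$-equivariant birational
isomorphism $\varphi\colon T\dashrightarrow\ft$ defined over $k$. The map
$\mathrm{id}\times\varphi\colon G/T\times T\dashrightarrow G/T\times\ft$
commutes with $\Pi$ and with the action of $G$ on the first factor. By Lemma
\ref{l.weyl}(a) it descends to a Cayley map, namely
$gtg^{-1}\mapsto\operatorname{Ad}(g)\varphi(t)$. \qed

\section{Three obstructions}\label{s.obs}

Suppose that a four-group $\{1,\gamma_1,\gamma_2,\gamma_3\}$ acts on a
lattice $L$. Then $V=L\otimes\Q$ splits as
$V_0\oplus V_1\oplus V_2\oplus V_3$, where $V_0$ is fixed and, for
$i=1,2,3$, the element $\gamma_i$ acts on $V_i$ by $1$ and the other two
involutions act by $-1$. Let $\pi\colon V\to V_1$ be the projection.

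\begin{lemma}\label{l.klein}
Let a finite group $\Gamma$ act on $L$ through a surjection onto this
four-group, and let $L$ be a direct summand of a quasi-permutation
$\Gamma$-lattice. If $\pi$ maps $L\cap(V_1+V_2)$ and $L\cap(V_1+V_3)$ into
$L$, then it maps $L\cap(V_1+V_2+V_3)$ into $L$.
\end{lemma}

\begin{proof}
We first recall why a class in $H^1(\Gamma,V/L)=H^2(\Gamma,L)$ is zero if it
vanishes on all cyclic subgroups. We may assume for this that $L$ is itself
quasi-permutation. Then $H^2(\Gamma,L)$ embeds in $H^2(\Gamma,E)$, because
$H^1(\Gamma,E')=0$. By Shapiro's lemma $H^2(\Gamma,E)$ is a sum of groups
$H^2(H,\Z)=\Hom(H,\Q/\Z)$, and for these the assertion is clear.

Now let $x=x_1+x_2+x_3\in L$ with $x_i\in V_i$. Since
$2x_1=x+\gamma_1x\in L$, the class $\bar x_1\in V/L$ is invariant and killed
by $2$. The homomorphism $c\colon\Gamma\to V/L$ given by
\[
c(\gamma_1)=c(\gamma_2)=\bar x_1,\qquad c(\gamma_3)=0
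\]
is therefore a cocycle. It is a coboundary on each cyclic subgroup, because
\[
x_1=(1-\gamma_2)\bigl(\half x_1\bigr),\qquad
x_1\equiv(1-\gamma_1)\bigl(-\half(x_2+x_3)\bigr)\pmod L .
\]
Hence $c(\gamma)\equiv(1-\gamma)y$ for some $y=y_0+y_1+y_2+y_3\in V$ and all
$\gamma$. For $\gamma_3$ and $\gamma_2$ this says that
\[
2y_1+2y_2\in L,\qquad (2y_1-x_1)+2y_3\in L .
\]
By hypothesis $2y_1$ and $2y_1-x_1$ lie in $L$, and so $x_1\in L$.
\end{proof}

\begin{lemma}\label{l.cube}
Let $\Gamma=\{\pm1\}^3$ act by sign changes on
$L=\{a\in\Z^3: a_1+a_2+a_3\text{ is even}\}$. Then $L$ is not
quasi-permutation.
\end{lemma}

\begin{proof}
We have $L^*=\Z^3+\Z(\half,\half,\half)$. Let $X\subset L^*$ consist of the
six vectors $\pm e_i$ and the eight vectors $(\pm\half,\pm\half,\pm\half)$.
The kernel $B$ of the natural surjection $\Z[X]\to L^*$ has rank $11$.

A vector of $L^*$ fixed by a subgroup $H\ne1$ has a zero coordinate, so it is
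an integral combination of those $e_i$ that $H$ fixes. Thus
$\Z[X]^H\to(L^*)^H$ is onto for all $H$. This means that every map from a
permutation lattice to $L^*$ lifts to $\Z[X]$.

Suppose that \eqref{e.dual} exists. Both projections of the fibre product
$\Z[X]\times_{L^*}E$ then split, so $B\oplus E\simeq\Z[X]\oplus E'$. The
modules $\F_2[\Gamma/H]$ are indecomposable, being quotients of the local
ring $\F_2[\Gamma]$. By Krull--Schmidt, $B/2B$ is a direct sum of such
modules.

The eight half-integral vectors form a free orbit. Projection onto it maps
$B$ onto the set of elements of $\Z[\Gamma]$ of even augmentation. Hence it
maps $B/2B$ onto the augmentation ideal $I\subset\F_2[\Gamma]$, and so onto
the three-dimensional trivial module $I/I^2$. The image of a summand
$\F_2[\Gamma/H]$ in $I/I^2$ has dimension at most $1$. It is zero if
$|H|\ge4$, since then every $H$-invariant element of $\F_2[\Gamma]$ is a
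multiple of $(1+h)(1+h')\in I^2$, where $h,h'\in H$ are distinct and
nontrivial. So at least three summands have $|H|\le2$, and
$11=\dim B/2B\ge3\cdot4$, which is absurd.
\end{proof}

For the third obstruction, let $R$ be a finite commutative ring and
$\rho\colon\Gamma\to R^\times$ a homomorphism such that
\begin{equation}\label{e.norm}
\sum_{h\in H}\rho(h)=0\quad\text{for every subgroup $H\subset\Gamma$ of prime
order.}
\end{equation}
Regard $R$ as a $\Z[\Gamma]$-algebra through $\rho$. For a $\Gamma$-lattice
$M$ put
\[
\overline M=M\Big/\sum_{|H|\text{ prime}}M^H,\qquad
\cF(M)=R\otimes_{\Z[\Gamma]}\overline M .
\]

\begin{lemma}\label{l.count}
If $L$ is quasi-permutation, then $|\cF(L^*)|$ is a power of $|R|$.
\end{lemma}

\begin{proof}
If $H\ne1$, every basis vector of $\Z[\Gamma/H]$ is fixed by a subgroup of
prime order, so $\cF(\Z[\Gamma/H])=0$. On the other hand
$\Z[\Gamma]^H=(\sum_{h\in H}h)\Z[\Gamma]$, so \eqref{e.norm} gives
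$\cF(\Z[\Gamma])=R$. Thus $\cF$ takes permutation lattices to free
$R$-modules. By the surjectivity on fixed points in \eqref{e.dual}, the
sequence
\[
\cF(E')\to\cF(E)\to\cF(L^*)\to0
\]
is exact. It remains to see that the first map is injective.

Let $D\subset E'$ be spanned by the free orbits of a permuted basis, so that
$\cF(D)=\cF(E')$. As $E/D$ is torsion-free, $E^*\to D^*$ is onto. It splits
because $D^*$ is a free $\Z[\Gamma]$-module. So $D$ is a direct summand of
$E$, and $\cF(D)\to\cF(E)$ is injective.
\end{proof}

\section{Subsystems with components of type $\rA_{p-1}$}\label{s.sub}

In this section $\Phi$ is a reduced root system spanning a $\Q$-vector space
$V$, with Weyl group $W$, and $L$ is a \emph{quasi-permutation} $W$-lattice
with $Q(\Phi)\subset L\subset P(\Phi)$.

By a \emph{subsystem} we mean a subset $\Psi\subset\Phi$ stable under its own
reflections; it need not be closed. For example, pairwise orthogonal roots
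and their negatives form a subsystem with components of type $\rA_1$. If $U$
is the span of $\Psi$, then
\[
Q(\Psi)\subset L\cap U\subset P(\Psi),
\]
and $L\cap U$ is a quasi-permutation $W(\Psi)$-lattice by Lemma \ref{l.cut}.

\begin{proposition}\label{p.code}
Let $p$ be a prime, and let $\Psi$ be a subsystem whose components
$\Psi_1,\dots,\Psi_r$ all have type $\rA_{p-1}$. Suppose that the subspace
\[
C=(L\cap U)/Q(\Psi)\ \subset\ P(\Psi)/Q(\Psi)=\F_p^r
\]
is nonzero. Then $C$ contains a nonzero vector with at most $2/(p-1)$ nonzero
coordinates. In particular, $p\le3$.
\end{proposition}

\begin{proof}
Choose $c\in C\smallsetminus\{0\}$ with as few nonzero coordinates as
possible, and discard the components at which $c$ vanishes. Now all
coordinates of $c$ are nonzero, and $C=\F_pc$ by minimality. Put $M=L\cap U$
and let $U_i$ be the span of $\Psi_i$. We must exclude $r(p-1)\ge3$.

\smallskip
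\textbf{Case 1}: $p=2$, $r\ge3$. Let $\Psi_i=\{\pm\beta_i\}$, with reflection
$s_i$. Put
\[
\gamma_1=s_2s_3\cdots s_r,\qquad\gamma_2=s_1s_3\cdots s_r,\qquad
\gamma_3=s_1s_2 .
\]
For this four-group acting on $M$ we have $V_1=U_1$, $V_2=U_2$ and
$V_3=U_3+\dots+U_r$. Both $M\cap(V_1+V_2)$ and $M\cap(V_1+V_3)$ lie in
$Q(\Psi)$, so $\pi$ maps them into $M$. But $\pi$ sends
$\half\sum\beta_i\in M$ to $\half\beta_1\notin M$, contrary to Lemma
\ref{l.klein}.

\smallskip
In the other two cases we find a subgroup $\Gamma\subset W(\Psi)$ and a pair
$(R,\rho)$ with $|R|=p^2$ and $|\cF(M^*)|=p$, contrary to Lemma
\ref{l.count}. The standard scalar products on the $U_i$ make $P(\Psi)$ dual
to $Q(\Psi)$. They identify $M^*$ with the preimage in $P(\Psi)$ of a
hyperplane $\sum a_iy_i=0$ of $\F_p^r$, where all $a_i\ne0$.

\smallskip
\textbf{Case 2}: $p$ odd, $r\ge2$. Let $\sigma$ be a $p$-cycle in
$W(\Psi_1)$, and let $\tau$ be a product of $p$-cycles, one in each
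$W(\Psi_i)$ with $i\ge2$. Take
\[
\Gamma=\langle\sigma\rangle\times\langle\tau\rangle,\qquad
R=\F_p[\epsilon]/(\epsilon^2),\qquad\rho(\sigma^i\tau^j)=1+i\epsilon .
\]
Condition \eqref{e.norm} holds because $p$ divides $p(p-1)/2$. The vectors of
$M^*$ fixed by $\tau$ form $M^*\cap U_1=Q(\Psi_1)$, those fixed by $\sigma$
form $M^*\cap(U_2+\dots+U_r)$, and the other subgroups of order $p$ fix only
$0$. The sum of these two lattices is the kernel of the projection
$M^*\to P(\Psi_1)/Q(\Psi_1)$, which is onto since $r\ge2$. Hence
$\overline{M^*}=\F_p$ with trivial action, and $\cF(M^*)=R/(\epsilon)$ has
order $p$.

\smallskip
\textbf{Case 3}: $p\ge5$, $r=1$. Here $M^*=Q(\rA_{p-1})$. Index the
coordinates by $t\in\F_p$, let $\Gamma\subset S_p$ be the group of affine
maps $\gamma\colon t\mapsto at+b$, and take
\[
R=\F_p\times\F_p,\qquad\rho(\gamma)=(a,a^{-1}).
\]
A subgroup of prime order either is the group of $p$ translations or embeds
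in $\F_p^\times$. In both cases \eqref{e.norm} holds.

Define $\mu\colon M^*\to\F_p$ by $\mu(y)=\sum_t ty_t$, so that
$\mu(\gamma y)=a\mu(y)$. The coinvariants of $M^*$ under translations are
generated by $e_1-e_0$ and killed by $p$, so $\mu$ identifies them with
$\F_p$. Since $p\ge5$, some $a$ differs from $a^{-1}$. Therefore
$R\otimes_{\Z[\Gamma]}M^*=\F_p\times0$, with $1\otimes y$ corresponding to
$(\mu(y),0)$. Finally, suppose that $\gamma\ne1$ fixes $y$. If $a\ne1$ then
$\mu(y)=0$, and if $a=1$ then $y=0$. Thus $\cF(M^*)=\F_p\times0$ has
order $p$.
\end{proof}

\begin{remark}
Case 3 reproves the theorem of Le Bruyn \cite{LB}. Case 2 corresponds to a
special case of Endo's theorem on multinorm one tori \cite[Theorem 2]{Endo},
generalized in \cite{HKO}; compare also \cite[\S7]{LPR}.
\end{remark}

\begin{corollary}\label{c.orth}
Suppose that $\half\alpha\notin L$ for every root $\alpha$.
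\begin{enumerate}[\upshape(a)]
\item If $\beta_1,\dots,\beta_r$ $(r\ge1)$ are pairwise orthogonal roots and
$\half\sum\beta_i\in L$, then $\half(\beta_i+\beta_j)\in L$ for some
$i\ne j$.
\item If $\alpha,\beta,\delta$ are pairwise orthogonal roots, then
$\half(\alpha+\beta)$ and $\half(\alpha+\delta)$ do not both lie in $L$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is Proposition \ref{p.code} for $p=2$. If (b) fails, the subspace
$C\subset\F_2^3$ attached to $\alpha,\beta,\delta$ contains $(1,1,0)$ and
$(1,0,1)$ but not $(1,0,0)$. So it is the plane $y_1+y_2+y_3=0$. In the basis
$\half\alpha,\half\beta,\half\delta$ of $U$, the lattice $L\cap U$ is then
the one excluded by Lemma \ref{l.cube}.
\end{proof}

\section{The classification over an algebraically closed field}
\label{s.closed}

Semisimple $\kbar$-groups correspond to pairs $(\Phi,L)$ with
$Q\subset L\subset P$, where $Q=Q(\Phi)$ and $P=P(\Phi)$. Direct products
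correspond to direct sums. We call the following pairs \emph{standard}:
\[
\begin{array}{ll@{\qquad\qquad}ll}
(\rA_{n-1},Q),\ n\ge2&\PGL_n & (\rC_n,\Z^n),\ n\ge1&\Symp_{2n}\\
(\rB_n,\Z^n),\ n\ge2&\SO_{2n+1} & (\rA_2,P)&\SL_3\\
(\rD_n,\Z^n),\ n\ge2&\SO_{2n} & (\rG_2,P)&\rG_2
\end{array}
\]
Here $\rC_1=\rA_1$, $\rC_2=\rB_2$, $\rD_2=\rA_1\sqcup\rA_1$ and
$\rD_3=\rA_3$. We shall repeatedly use the following fact:
\begin{equation}\label{e.cong}
\text{in types $\rA$, $\rB$, $\rD$ the coordinates of a weight are all
congruent modulo $\Z$.}
\end{equation}

\begin{theorem}[{cf.\ \cite[Theorem 0.2]{BK}}]\label{t.closed}
If $L$ is a quasi-permutation $W$-lattice, then $(\Phi,L)$ is a direct sum of
standard pairs.
\end{theorem}

\begin{proof}
By Lemma \ref{l.cut} we may assume that $(\Phi,L)$ is indecomposable. Suppose
that it is not standard.

If $L$ contains the weight lattice of a component of $\Phi$, that component
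splits off, and so is all of $\Phi$. Hence no component has type $\rG_2$, and
$L$ does not contain the weight lattice of any component of type $\rA_2$ or
$\rC_n$ $(n\ge1)$. The Cartan matrices show that half of a root is a weight
only for the roots $\pm2e_i$ of a component $\rC_n$ $(n\ge1)$, and $e_i$
generates $P(\rC_n)$ modulo $Q(\rC_n)$. So $L$ contains no half of a root,
and Corollary \ref{c.orth} applies.

\medskip\noindent
\textbf{Step 1. Every component has type $\rA$, $\rB$ or $\rD$, and $L$
contains the lattice $\Z^n$ of each component $\rD_n$ with $n\ge4$.}

In type $\rC_n$, $n\ge3$, the roots $2e_1,2e_2,2e_3$ would violate Corollary
\ref{c.orth}(b). A component of type $\rD_n$ $(n\ge4)$, $\rE_n$ or $\rF_4$
has a subsystem $\rD_4$; for $\rF_4$ we take the short roots. Normalize these
roots to have squared length $2$. The four orthogonal roots $e_1\pm e_2$,
$e_3\pm e_4$ of $\rD_4$ have half-sum $e_1+e_3\in Q$. By Corollary
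\ref{c.orth}(a), $L$ contains a weight of our component of squared
length $1$.

For $\rE_6,\rE_7,\rE_8,\rF_4$ this is impossible, since the least squared
lengths of nonzero weights are $\frac43,\frac32,2,2$. For $\rD_n$ the weight
is some $\pm e_i$, after a change of coordinates by triality if $n=4$. Then
$\Z^n\subset L$.

\medskip\noindent
\textbf{Step 2. The group $L/Q$ is a $2$-group.}

Suppose that $x\in L$ has odd prime order $p$ modulo $Q$. The $p$-torsion of
$P/Q$ comes from the components $\rA_{n-1}$ with $p\mid n$. Divide the
coordinates of each of these into groups of size $p$. The roots $e_i-e_j$
with $i$ and $j$ in the same group form a subsystem $\Psi$ as in Proposition
\ref{p.code}. In each such component, the subgroup of order $p$ of $P/Q$ is
generated by the weight that equals $(\frac1p,\dots,\frac1p,\frac1p-1)$ on
every group. These weights lie in the span $U$ of $\Psi$. So we may take
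$x\in U$, and $C\ne0$.

By Proposition \ref{p.code}, $p=3$ and $L$ contains a non-integral vector
supported on a single group. By \eqref{e.cong} this group accounts for all
coordinates of its component. Thus $L$ contains the weight lattice of a
component $\rA_2$, which we have excluded.

\medskip\noindent
\textbf{Step 3. Blocks and frames.}

By Step 1 there is a sublattice $M\subset L$ such that $(\Phi,M)$ is a direct
sum of standard pairs $(\Phi_j,M_j)$ from the left column of the table. Call
these summands \emph{blocks}, and choose $M$ maximal. Since $(\Phi,L)$ is
indecomposable and not standard, $M\ne L$. By Step 2 some $x\in L$ has order
$2$ in $P/M=\bigoplus_j P(\Phi_j)/M_j$.

Each group $P(\Phi_j)/M_j$ is cyclic. When its order is even, its element of
order $2$ is represented by half the sum of the following vectors, which we
call the \emph{frame} of the block:
\[
\begin{array}{l@{\qquad}l}
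\rA_{2m-1}:&e_1-e_2,\ e_3-e_4,\ \dots,\ e_{2m-1}-e_{2m};\\
\rD_{2m}:&e_1+e_2,\ e_3+e_4,\ \dots,\ e_{2m-1}+e_{2m};\\
\rB_n,\text{ and }\rD_n\text{ for odd }n:&e_1,\ e_2,\ \dots,\ e_n .
\end{array}
\]
We may therefore assume that $x$ is half the sum of all the frame vectors of
a nonempty set $J$ of blocks. Call a block \emph{odd} if it is
$(\rD_n,\Z^n)$ with $n$ odd.

\medskip\noindent
\textbf{Step 4. The set $J$ contains an odd block.}

Otherwise the frame vectors in question are pairwise orthogonal roots. By
Corollary \ref{c.orth}(a), two of them satisfy $y=\half(\alpha+\beta)\in L$.
Neither belongs to a block $\rD_{2m}$: if, say, $\alpha=e_{2i-1}+e_{2i}$,
then $\delta=e_{2i-1}-e_{2i}$ contradicts Corollary \ref{c.orth}(b).

As $y$ is a weight, \eqref{e.cong} shows that a frame meeting
$\{\alpha,\beta\}$ is contained in it. So $\{\alpha,\beta\}$ is the frame of
a block $\rB_2$, the frame of a block $\rA_3$, or the union of the frames of
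two blocks $\rA_1$. In the first case $y$ is half of a root, which is
impossible. In the other two, adjoining $y$ to $M$ replaces the blocks
involved by $(\rD_3,\Z^3)$ or $(\rD_2,\Z^2)$. This contradicts the maximality
of $M$.

\medskip\noindent
\textbf{Step 5. Conclusion.}

Define commuting involutions $\gamma_1,\gamma_2\in W$ block by block. On an
odd block in $J$, let $\gamma_i$ change the signs of all coordinates except
the $i$th; this is an even number of sign changes. On any other block in $J$,
let both act as the product of the reflections in the roots of the frame.
Outside $J$ let both act trivially. Put $\gamma_3=\gamma_1\gamma_2$.

Then $V_1$ is spanned by the vectors $e_1$ of the odd blocks in $J$, the
space $V_2$ by their vectors $e_2$, and $V_3$ by all remaining frame vectors
of $J$. A vector of $L\cap(V_1+V_2)$ or $L\cap(V_1+V_3)$ has a zero
coordinate in each odd block. By \eqref{e.cong} its coordinates in these
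blocks are integers, so $\pi$ maps it into $M$. Since $x\in V_1+V_2+V_3$,
Lemma \ref{l.klein} gives $\pi(x)\in L$. But $\pi(x)$ has coordinates
$(\half,0,\dots,0)$ in an odd block, contrary to \eqref{e.cong}.
\end{proof}

\section{Proofs of Theorem \ref{t.class} and Corollary \ref{c.simple}}
\label{s.descent}

It remains to take outer automorphisms into account. Call the pairs
$(\rA_{n-1},Q)$ with $n\ge4$ even \emph{exceptional}. Their automorphism
group is $S_n\times\{\pm1\}$.

\begin{lemma}\label{l.outer}
Let $(\Phi,L)$ be a standard pair, and let a finite group $\Gamma$ act on it
through a subgroup of $\Aut(\Phi,L)$ containing $W$.
\begin{enumerate}[\upshape(a)]
\item If the pair is not exceptional, or if this subgroup is $W$, then $L$ is
quasi-permutation.
\item Otherwise $L$ is not a direct summand of a quasi-permutation
$\Gamma$-lattice.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Automorphisms of $\rB_n$, $\rC_n$ and $\rD_n$ are isometries for the
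standard scalar product. Those preserving $\Z^n$ are thus signed
permutations, and Lemma \ref{l.pos}(a) applies. For $(\rA_{n-1},Q)$ use Lemma
\ref{l.pos}(b) and (c). For $(\rA_2,P)$ and $(\rG_2,P)$, the six shortest
nonzero vectors of $L$ form a $\Gamma$-stable root system of type $\rA_2$
that generates $L$. So Lemma \ref{l.pos}(c) applies with $n=3$.

(b) Put $a=(12)$ and $b=(34)(56)\cdots(n-1\ n)$. Restrict to the preimage in
$\Gamma$ of the four-group with $\gamma_1=-a$, $\gamma_2=-b$, $\gamma_3=ab$.
Then $V_0=0$, $V_1=\Q(e_1-e_2)$, and in coordinates
\[
\pi(y)=\half(y_1-y_2)(e_1-e_2).
\]
If $y\in L\cap(V_1+V_2)$, then $aby=-y$ and $y_1+y_2=0$. If
$y\in L\cap(V_1+V_3)$, then $by=y$ and $y_1+y_2=-2(y_3+y_5+\dots+y_{n-1})$.
Either way $y_1-y_2$ is even, so $\pi(y)\in L$. Since
$\pi(e_1-e_3)\notin L$, Lemma \ref{l.klein} proves the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.class}]
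Let $G$ be semisimple, with pair $(\Phi,L)$. Suppose first that $G$ is
written in any way as $\prod_iR_{l_i/k}G_i$. The character lattice $L_i$ of
$G_i$ is a summand of $L$, and $L$ is the direct sum of the distinct Galois
conjugates of the $L_i$. The stabilizer $\Gamma_i\subset\Wext$ of $L_i$ is
generated by $W$ and the image of $\Gal(\kbar/l_i)$. It therefore acts on
$L_i$ through a surjection onto the extended Weyl group of $G_i$, and
\begin{equation}\label{e.ind}
L=\bigoplus_i\Ind_{\Gamma_i}^{\Wext}L_i .
\end{equation}
The extended Weyl group of $G_i$ equals its Weyl group exactly when $G_i$ is
an inner form. If the $G_i$ are as in the theorem, Lemma \ref{l.outer}(a) and
\eqref{e.ind} show that $L$ is quasi-permutation. By Theorem \ref{t.crit},
$G$ is stably Cayley.

Conversely, let $G$ be stably Cayley, so that $L$ is a quasi-permutation
$\Wext$-lattice. Consider the sets of components of $\Phi$ for which the
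corresponding projection of $L\otimes\Q$ preserves $L$. They are closed under
intersections and complements. Hence $(\Phi,L)$ has a unique decomposition
into indecomposable pairs, and these are standard by Theorem \ref{t.closed}.
By uniqueness, $\Gal(\kbar/k)$ permutes the corresponding direct factors of
$G_\kbar$.

Choose one factor in each orbit, and let $\Gal(\kbar/l_i)$ be its stabilizer.
This factor descends to an $l_i$-group $G_i$, and
$G\simeq\prod_iR_{l_i/k}G_i$. Each $L_i$ is a direct summand of the
quasi-permutation $\Gamma_i$-lattice $L$. By Lemma \ref{l.outer}(b), $G_i$ is
an inner form whenever its pair is exceptional.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.simple}]
A product as in Theorem \ref{t.class} is simple over $k$ if and only if it
has a single factor $R_{l/k}G_1$ and $G_1$ is simple over $l$. It is
absolutely simple if and only if, in addition, $l=k$ and $G_1$ is absolutely
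simple. All the groups $G_1$ allowed by the theorem are absolutely simple,
except for the forms of $\SO_4$. A form of $\SO_4$ is simple exactly when the
Galois group interchanges its two components $\rA_1$, that is, when it is
outer.
\end{proof}

\end{document}
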